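\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\IP}{IP}
\DeclareMathOperator{\rk}{rk}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Better Ordinal Bounds for Hindman's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beiglb\"ock and Towsner stratified Hindman's Theorem by means of $\IP_\alpha$-sets, where $\alpha$ is a countable ordinal. Their explicit bound yields a monochromatic $\IP_\alpha$-set in any finitely colored $\IP_{\eps_\alpha}$-set. We replace the index of the epsilon number by its logarithm: any finitely colored $\IP_{\eps_\gamma}$-set contains a monochromatic $\IP_{\omega^{3+\gamma}}$-set.

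We also give an exponential lower bound. It shows that $\IP_\alpha$-sets with $\alpha>\omega^2$ can be partition regular only when $\alpha$ is an epsilon number. Below $\eps_0$ they are partition regular exactly for $\alpha=1,\omega,\omega^2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\N=\{1,2,\ldots\}$, all ordinals are countable, and $A-x=\{y\in\N\mid x+y\in A\}$. The ordinals $\eps_0<\eps_1<\cdots<\eps_\gamma<\cdots$ are the epsilon numbers, that is, the solutions of $\omega^\xi=\xi$.

Hindman's Theorem \cite{Hin74} provides, for each finite coloring of $\N$, an infinite sequence whose finite sums have a single color. Beiglb\"ock and Towsner \cite{BT12} introduced the following measure of how close a set comes to containing the sums of such a sequence.

\begin{definition}
Every $A\subseteq\N$ is $\IP_0$. The set $A$ is $\IP_{\alpha+1}$ if $A\cap(A-a)$ is $\IP_\alpha$ for some $a\in A$. For a limit $\lambda$, it is $\IP_\lambda$ if it is $\IP_\alpha$ for all $\alpha<\lambda$.
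\end{definition}

\begin{definition}
We write $\beta\to\alpha$ if every finite coloring of an $\IP_\beta$-set has a color class which is $\IP_\alpha$. The least such $\beta$ is denoted $H(\alpha)$. We call $\alpha\geq1$ \emph{partition regular} if $\alpha\to\alpha$.
\end{definition}

Hindman's Theorem is equivalent to the existence of $H(\alpha)$ for every $\alpha$. The main theorem of \cite{BT12} (Theorem 4.1 there) gives an explicit bound $f(\alpha,\alpha)$, which for infinite $\alpha$ evaluates to $\eps_\alpha$.\footnote{In the notation of \cite[Section 4]{BT12}, the defining recursions give $\beta_\alpha=\beta^{\omega^\alpha}$ for $\beta\geq 2$. Hence each successor step in the second argument of $f$ passes to the next epsilon number. The sample values listed there are larger than this. We compare with the smaller value.} The finite unions form of Folkman's Theorem \cite{GRS} gives $\omega\to\omega$, and one more small ordinal is known to be partition regular.

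\begin{theorem}[{\cite[Theorem 1.4]{BT12}}]\label{Squared}
$\omega^2\to\omega^2$.
\end{theorem}

On the negative side, \cite[Example 3.1]{BT12} gives lower bounds which are ordinal products, for instance $\omega^3\not\to\omega^2+1$. We know of no later improvement in either direction. Related work concerns the logical strength of Hindman's Theorem \cite{BHS87,LP26} and colorings of pairs in well-founded trees, where Causey and Doebele \cite{CD18} obtain sharp bounds.

Our main result shows that each epsilon number pays for a whole factor $\omega$.

\begin{theorem}\label{Main}
For every $\gamma$,
\[\eps_\gamma\to\omega^{3+\gamma}.\]
Moreover, for each $\alpha<\omega^{3+\gamma}$ and each $r$ there is $\beta<\eps_\gamma$ such that every $r$-coloring of an $\IP_\beta$-set has an $\IP_\alpha$ color class.
\end{theorem}

Thus the bound for $H(\omega^3)$ drops from $\eps_{\omega^3}$ to $\eps_0$, and the bound for $H(\omega^\omega)$ drops from $\eps_{\omega^\omega}$ to $\eps_\omega$. Like the proof in \cite{BT12}, ours rests on the half-matches of Towsner \cite{Tow12}. That proof turns half-matches into full matches, and each full match adds one term to the monochromatic sequence. We do not use full matches. Instead, one round of half-matching attaches an entire monochromatic tree, and the pigeonhole principle is applied to the rounds.

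We complement this with a lower bound.

\begin{theorem}\label{Lower}
For every limit ordinal $\alpha$,
\[H(\omega\cdot\alpha+1)\geq\omega^{\alpha^\omega}.\]
\end{theorem}

Taking $\alpha=\omega$, we find that $H$ jumps immediately after $\omega^2$:
\[H(\omega^2)=\omega^2,\qquad \omega^{\omega^\omega}\leq H(\omega^2+1)\leq H(\omega^3)\leq\eps_0.\]
The lower bound also shows that Theorem \ref{Squared} has no analogue at any larger ordinal other than an epsilon number.

\begin{theorem}\label{Regular}
\begin{enumerate}
\item $H(\alpha)=\omega$ for $2\leq\alpha\leq\omega$, and $H(\alpha)=\omega^2$ for $\omega<\alpha\leq\omega^2$.
\item Every partition regular ordinal other than $1$, $\omega$ and $\omega^2$ is an epsilon number.
\end{enumerate}
\end{theorem}

Conversely, each $\gamma$ with $\eps_\gamma=\gamma$ is partition regular, by Theorem \ref{Main} or already by the bound of \cite{BT12}. Our upper and lower bounds do not match, and we do not decide whether the remaining epsilon numbers are partition regular.

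Section \ref{Trees} sets up the trees we work with. Section \ref{UpperSection} proves Theorem \ref{Main}, and Section \ref{LowerSection} proves Theorems \ref{Lower} and \ref{Regular}. Section \ref{Further} describes what is left open.

\section{Trees of Sums}\label{Trees}

We use trees of sequences rather than the trees of sets in \cite{BT12}. This makes the correspondence with $\IP_\alpha$-sets exact. In transfinite inductions, ``IH'' stands for the inductive hypothesis.

\begin{definition}
A \emph{tree} is a set of finite sequences which is closed under initial segments. For a tree $T$ and a sequence $s$, put $T/s=\{t\mid s\cat t\in T\}$. The \emph{rank} of $T$ is defined by:
\begin{itemize}
\item $\rk T\geq0$ if $T\neq\emptyset$;
\item $\rk T\geq\alpha+1$ if $\rk(T/(a))\geq\alpha$ for some $a$;
\item $\rk T\geq\lambda$, for a limit $\lambda$, if $\rk T\geq\alpha$ for all $\alpha<\lambda$.
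\end{itemize}
Ill-founded trees have rank $\infty$. The rank of a node $s\in T$ is $\rk(T/s)$, and $T^{(\xi)}$ is the tree of nodes of rank at least $\xi$.
\end{definition}

Since $T^{(\xi)}/(a)=(T/(a))^{(\xi)}$, induction on $\eta$ gives
\begin{equation}\label{Derived}
\rk T\geq\xi+\eta\iff\rk T^{(\xi)}\geq\eta .
\end{equation}
Another immediate induction shows that $\rk T\leq\rk T'$ whenever some map $T\to T'$ preserves lengths and initial segments.

For a sequence $s=(a_1,\ldots,a_n)$ in $\N$, with repetitions allowed, let $FS(s)$ be the set of sums $\sum_{i\in I}a_i$ with $\emptyset\neq I\subseteq[1,n]$. We write $t\leq s$ if the terms of $t$ are such sums, taken over pairwise disjoint sets $I$.

\begin{definition}
A \emph{sum tree} is a set $T$ of finite sequences in $\N$ such that $t\leq s\in T$ implies $t\in T$. For $A\subseteq\N$ put
\[\Sigma(A)=\{s\mid FS(s)\subseteq A\},\qquad A[s]=A\cap\bigcap_{x\in FS(s)}(A-x).\]
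\end{definition}

If $T$ is a sum tree, then
\begin{equation}\label{Monotone}
s'\leq s\implies T/s\subseteq T/s'.
\end{equation}
The sets $T/s$, $T^{(\xi)}$ and $\Sigma(A)$ are sum trees, and so is the intersection of two sum trees. For $s\in\Sigma(A)$ we have $\Sigma(A)/s=\Sigma(A[s])$. Consequently $A$ is $\IP_\alpha$ if and only if $\rk\Sigma(A)\geq\alpha$.

We will also need to pass from trees back to sets. Let $T$ be a countable tree and fix an injection $e:T\to\N$. A \emph{chain} is a non-empty finite set of non-empty nodes of $T$, any two of which are comparable under extension. Define
\[X_T=\Big\{\sum_{t\in C}3^{e(t)}\ \Big|\ C\text{ is a chain}\Big\}.\]
Each $a\in X_T$ comes from a unique chain $C(a)$.

\begin{lemma}\label{Free}
If $\rk T\geq\beta$ then $X_T$ is $\IP_\beta$. If $(a_1,\ldots,a_n)\in\Sigma(X_T)$, then the chains $C(a_i)$ are pairwise disjoint, and $C(\sum_{i\in I}a_i)=\bigcup_{i\in I}C(a_i)$ for all non-empty $I$. In particular, their union is a chain.
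\end{lemma}
\begin{proof}
Send a node with non-empty initial segments $t_1,\ldots,t_n$ to $(3^{e(t_1)},\ldots,3^{e(t_n)})$. This maps $T$ to $\Sigma(X_T)$ and preserves lengths and initial segments, which proves the first claim. Adding two members of $X_T$ in base $3$ produces no carry, and members of $X_T$ have no digit $2$. So the chains $C(a_i)$ are pairwise disjoint, and the rest follows by reading off digits.
\end{proof}

\begin{lemma}\label{TreeForm}
Suppose $\beta\to\alpha$, and let $T$ be a sum tree with $\rk T\geq\beta$. Then every finite coloring $c$ of $\N$ has a class $A$ with $\rk(T\cap\Sigma(A))\geq\alpha$.
\end{lemma}
\begin{proof}
For $a\in X_T$, let $\phi(a)$ be the sum of the last entries of the nodes in $C(a)$. The coloring $c\circ\phi$ of $X_T$ has an $\IP_\alpha$ class $B$. Let $A$ be the class of $c$ containing $\phi(B)$.

Let $(a_1,\ldots,a_n)\in\Sigma(B)$ with $n\geq1$, and let $t$ be the longest node in $\bigcup_iC(a_i)$. By Lemma \ref{Free}, $(\phi(a_1),\ldots,\phi(a_n))\leq t$, and all finite sums of this sequence lie in $\phi(B)$. Hence $\phi$, applied termwise, maps $\Sigma(B)$ into $T\cap\Sigma(A)$.
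\end{proof}

\section{Each Epsilon Number Gives a Factor $\omega$}\label{UpperSection}

The first two lemmas are versions for sum trees of \cite[Lemmas 4.1--4.3]{BT12}, which go back to \cite{Tow12}.

\begin{lemma}\label{Dichotomy}
Let $T$ be a sum tree with $\rk T\geq(\alpha+1)\cdot\beta$, and let $B\subseteq\N$. Then at least one of the following holds:
\begin{itemize}
\item $\rk(T\cap\Sigma(B))\geq\beta$.
\item There are $s\in T$ and a sum tree $S\subseteq T/s$ with $\rk S\geq\alpha$, such that for every $(w)\in S$ some $z\in FS(s)$ has $z+w\notin B$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume that the second alternative fails, and put $U=T\cap\Sigma(B)$. We show by induction on $\xi$ that
\[s\in U\text{ and }\rk(T/s)\geq(\alpha+1)\cdot\xi\implies\rk(U/s)\geq\xi.\]
Taking $s$ empty and $\xi=\beta$ then gives the first alternative.

Only the successor step needs an argument. Let $\zeta=(\alpha+1)\cdot\xi$, and suppose $s\in U$ and $\rk(T/s)\geq\zeta+\alpha+1$. Choose $y$ with $\rk(T/s\cat(y))\geq\zeta+\alpha$. By \eqref{Derived}, the sum tree $S=(T/s\cat(y))^{(\zeta)}$ has rank at least $\alpha$. By our assumption, some $(w)\in S$ satisfies $FS(s\cat(y))+w\subseteq B$.

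Put $s'=s\cat(y+w)$. Then $FS(s')\subseteq B$. Since $s'\leq s\cat(y,w)$, we have $s'\in U$, and $\rk(T/s')\geq\zeta$ by \eqref{Monotone}. By IH, $\rk(U/s')\geq\xi$, so $\rk(U/s)\geq\xi+1$.
\end{proof}

\begin{lemma}\label{HalfMatch}
Let $\mu$ be a limit ordinal, $T$ a sum tree with $\rk T\geq\mu^\omega$, and $c$ a finite coloring of $\N$. There are $s\in T$ and a sum tree $S\subseteq T/s$ with $\rk S\geq\mu$, such that for every $(w)\in S$ some $x\in FS(s)$ has $c(x+w)=c(w)$.
\end{lemma}
\begin{proof}
Suppose not, and let $c$ have $r$ colors. For $j=0,\ldots,r+1$ we find $s_j\in T$ and a sum tree $S_j\subseteq T/s_j$ such that:
\begin{itemize}
\item $\rk S_j\geq\mu^{r+2-j}$;
\item for every $(w)\in S_j$, the coloring $c$ takes at least $j$ values on $FS(s_j)+w$.
\end{itemize}
For $j=r+1$ this is a contradiction. We start with $s_0$ empty and $S_0=T$.

Given $s_j$ and $S_j$ with $j\leq r$, let $B$ be the set of $w$ such that $c(x+w)=c(w)$ for some $x\in FS(s_j)$. Let $\alpha=\mu^{r+1-j}$. As $\alpha$ is infinite and $\mu$ is a limit, $(\alpha+1)\cdot\mu=\alpha\cdot\mu$. So Lemma \ref{Dichotomy} applies to $S_j$ and $B$, with $\beta=\mu$.

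Under its first alternative, $s_j$ and $S_j\cap\Sigma(B)$ would satisfy the present lemma. So the second alternative holds. It gives $s\in S_j$ and a sum tree $S_{j+1}\subseteq S_j/s$ of rank at least $\alpha$. Put $s_{j+1}=s_j\cat s$.

Let $(w)\in S_{j+1}$, and choose $z\in FS(s)$ with $z+w\notin B$. Since $(z+w)\in S_j$, the coloring takes at least $j$ values on $FS(s_j)+z+w$. None of them equals $c(z+w)$, because $z+w\notin B$. This gives $j+1$ values on $FS(s_{j+1})+w$.
\end{proof}

We now collect the sequences that can be placed in front of a large monochromatic tree without changing its color. The sequences themselves may have any colors.

\begin{definition}
For a sum tree $T$, a set $A\subseteq\N$ and an ordinal $\beta$, let
\[M_\beta(T,A)=\big\{s\in T\ \big|\ \rk\big((T/s)\cap\Sigma(A[s])\big)\geq\beta\big\}.\]
\end{definition}

If $s'\leq s$, then $T/s\subseteq T/s'$ and $A[s]\subseteq A[s']$. So $M_\beta(T,A)$ is a sum tree, possibly empty, and the construction can be repeated inside it. The next lemma says that whatever is found there in the color $A$ adds to $\beta$.

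\begin{lemma}\label{Stack}
If $\rk(M_\beta(T,A)\cap\Sigma(A))\geq\rho$, then $\rk(T\cap\Sigma(A))\geq\beta+\rho$.
\end{lemma}
\begin{proof}
For $s\in\Sigma(A)$ we have $(T\cap\Sigma(A))/s=(T/s)\cap\Sigma(A[s])$. Hence
\[M_\beta(T,A)\cap\Sigma(A)\subseteq(T\cap\Sigma(A))^{(\beta)},\]
and \eqref{Derived} applies.
\end{proof}

The following proof iterates half-matches while recording their witnesses in the coloring, as in \cite{Tow12,BT12}.

\begin{lemma}\label{Round}
Suppose $\lambda\to\beta$, where $\lambda$ is a limit ordinal and $\beta\geq1$. Let $T$ be a sum tree with $\rk T\geq\lambda^{\omega^\delta}$. Then every finite coloring $c$ of $\N$ has a class $A$ with $\rk M_\beta(T,A)\geq\delta$.
\end{lemma}
\begin{proof}
We use induction on $\delta$, for all $T$ and $c$ at once. For $\delta=0$, Lemma \ref{TreeForm} shows that the empty sequence lies in $M_\beta(T,A)$ for some class $A$. If $\delta$ is a limit, one of the finitely many classes works for cofinally many smaller ordinals, and hence for $\delta$.

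Now let $\mu=\lambda^{\omega^\delta}$ and $\rk T\geq\lambda^{\omega^{\delta+1}}=\mu^\omega$. Let $s_0\in T$ and $S\subseteq T/s_0$ be given by Lemma \ref{HalfMatch}. For $w\in\N$, let $x(w)$ be the least $x\in FS(s_0)$ with $c(x+w)=c(w)$, and let $x(w)=0$ if there is none. Apply IH to $S$ and the finite coloring $w\mapsto(c(w),x(w))$. We obtain a class $A'$, say of color $(i,x)$, with $\rk M_\beta(S,A')\geq\delta$.

Since $\beta\geq1$, there is some $w\in A'$ with $(w)\in S$. Hence $x\in FS(s_0)$. Writing $A=c^{-1}(i)$, we therefore have $A'\subseteq A\cap(A-x)$. For every $s\in S$ it follows that
\[A'[s]\subseteq A[(x)\cat s],\qquad S/s\subseteq T/(s_0\cat s)\subseteq T/((x)\cat s).\]
Thus $M_\beta(S,A')\subseteq M_\beta(T,A)/(x)$, and so $\rk M_\beta(T,A)\geq\delta+1$.
\end{proof}

\begin{proposition}\label{Step}
Suppose $\lambda\to\beta$, where $\lambda$ is a limit ordinal and $\beta\geq1$. Define
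\[\theta_0=0,\qquad\theta_{k+1}=\lambda^{\omega^{\theta_k}}.\]
Let $r,n\in\N$ and $N=r(n-1)+1$. Then every $r$-coloring of an $\IP_{\theta_N}$-set has an $\IP_{\beta\cdot n}$ color class.

In particular, $\eps\to\beta\cdot\omega$ for every epsilon number $\eps>\lambda$.
\end{proposition}
\begin{proof}
Let $X$ be $\IP_{\theta_N}$, and extend the given coloring to an $r$-coloring of $\N$. Put $T_0=\Sigma(X)$. Applying Lemma \ref{Round} $N$ times, we obtain color classes $A_1,\ldots,A_N$ and sum trees $T_0\supseteq T_1\supseteq\cdots\supseteq T_N$ with
\[T_k=M_\beta(T_{k-1},A_k),\qquad\rk T_k\geq\theta_{N-k}.\]
Some class $A$ occurs at least $n$ times among the $A_k$.

Let $\rho_k=\rk(T_k\cap\Sigma(A))$. Then $\rho_N\geq0$, since $T_N$ contains the empty sequence. We always have $\rho_{k-1}\geq\rho_k$. When $A_k=A$, Lemma \ref{Stack} gives $\rho_{k-1}\geq\beta+\rho_k$. Hence $\rho_0\geq\beta\cdot n$. Since $T_0\cap\Sigma(A)=\Sigma(X\cap A)$, the set $X\cap A$ is $\IP_{\beta\cdot n}$.

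If $\eps>\lambda$ is an epsilon number, then $\theta_k<\eps$ for all $k$. So in a finitely colored $\IP_\eps$-set, for each $n$ some class is $\IP_{\beta\cdot n}$. One class works for infinitely many $n$, and it is $\IP_{\beta\cdot\omega}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We use induction on $\gamma$. For $\gamma=0$, apply Proposition \ref{Step} with $\lambda=\beta=\omega^2$, as Theorem \ref{Squared} permits. To pass from $\gamma$ to $\gamma+1$, apply it with $\lambda=\eps_\gamma$ and $\beta=\omega^{3+\gamma}$. In both cases the ordinals $\theta_N$ give the statement about a fixed number of colors.

If $\gamma$ is a limit, then $\omega^{3+\gamma}=\sup_{\delta<\gamma}\omega^{3+\delta}$. The statement about a fixed number of colors is then immediate from IH. In a finitely colored $\IP_{\eps_\gamma}$-set, one class is $\IP_{\omega^{3+\delta}}$ for cofinally many $\delta<\gamma$, and hence is $\IP_{\omega^{3+\gamma}}$.
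\end{proof}

Theorem \ref{Squared} affects only the constant $3$. Starting instead from the trivial relation $\omega\to1$ gives $\eps_\gamma\to\omega^{1+\gamma}$, which is the same statement when $\gamma$ is infinite.

\section{Partition Regularity Fails Between Epsilon Numbers}\label{LowerSection}

Our colorings use the Erd\H os--Hajnal stepping-up construction \cite{EHR65,GRS}; see \cite{KS81,LN92} for related constructions with ordinals. That construction colors tuples, whereas we may color only a union, which does not show where its blocks begin and end. We recover the necessary information from parity counts, an idea from \cite{BHS87}, and from a non-associative operation evaluated on a binary tree (compare \cite{Moo15}).

\subsection*{From sums to words}

Fix an ordinal $\beta$. A \emph{word} is a non-empty finite subset of $\beta$. We write $u>v$ if $\min u>\max v$, and in that case we write $uv$ for $u\cup v$. For a set $\mathcal U$ of words, let $\mathcal B(\mathcal U)$ be the tree of sequences $x_1>\cdots>x_n$ all of whose non-empty unions belong to $\mathcal U$.

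The strictly decreasing finite sequences of ordinals below $\beta$ form a tree $T$ of rank $\beta$. Put $Y_\beta=X_T$, which is $\IP_\beta$ by Lemma \ref{Free}. For $a\in Y_\beta$, let $u(a)$ be the word consisting of the last entries of the nodes in $C(a)$.

\begin{lemma}\label{Blocks}
If $A=\{a\in Y_\beta\mid u(a)\in\mathcal U\}$ is $\IP_{\omega\cdot\alpha+1}$, then some node $(x)$ has rank at least $\alpha$ in $\mathcal B(\mathcal U)$.
\end{lemma}
\begin{proof}
Suppose $s=(a_1,\ldots,a_n)\in\Sigma(A)$, with $n\geq1$ and $u(a_1)>\cdots>u(a_n)$. By Lemma \ref{Free}, $(u(a_1),\ldots,u(a_n))\in\mathcal B(\mathcal U)$. We show by induction on $\xi$ that this node has rank at least $\xi$ whenever $\rk(\Sigma(A)/s)\geq\omega\cdot\xi$. The lemma is the case $n=1$, $\xi=\alpha$.

For the successor step, suppose $\rk(\Sigma(A)/s)\geq\omega\cdot\xi+\omega$. Let $t$ be the longest node in $C(a_n)$, and let $m$ be its length. Extend $s$ by $m+1$ terms to a node of rank at least $\omega\cdot\xi$. The chains of the new terms are pairwise disjoint, so one of them, say $C(a)$, contains no initial segment of $t$. Its nodes are comparable with $t$, so they all properly extend $t$. Hence $u(a_n)>u(a)$. By \eqref{Monotone}, $s\cat(a)$ has rank at least $\omega\cdot\xi$, and IH applies.
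\end{proof}

\subsection*{A coloring of words}

Fix a limit ordinal $\alpha$ and $r\in\N$, and let $\beta=2^{\alpha^r}$. We identify each ordinal below $\beta$ with the finite subset of $\alpha^r$ formed by the exponents in its binary expansion. For $\xi>\eta$, let $\Delta(\xi,\eta)$ be the largest member of the symmetric difference. It belongs to $\xi$ and not to $\eta$. It follows that, for $\xi>\eta>\zeta$,
\begin{equation}\label{Ultra}
\Delta(\xi,\eta)\neq\Delta(\eta,\zeta),\qquad\Delta(\xi,\zeta)=\max\{\Delta(\xi,\eta),\Delta(\eta,\zeta)\}.
\end{equation}

For a word $u$, put $\Delta u=\Delta(\max u,\min u)$, with $\Delta u=-1$ when $|u|=1$. If $|u|\geq2$, split $u$ into
\[u^+=\{\xi\in u\mid\Delta u\in\xi\}\qquad\text{and}\qquad u^-=u\setminus u^+.\]
These are words, and $u^+>u^-$. For $u>v$, put $g(u,v)=\Delta(\min u,\max v)$. By \eqref{Ultra}, this differs from both $\Delta u$ and $\Delta v$.

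\begin{definition}
A pair $u>v$ is \emph{right-tight} if $\Delta v<g(u,v)$, and \emph{left-tight} if $\Delta u<g(u,v)$.
\end{definition}

For a right-tight pair with $g=g(u,v)$, there are two cases:
\begin{itemize}
\item[(a)] $\Delta u<g$. Then $\Delta(uv)=g$, $(uv)^+=u$ and $(uv)^-=v$.
\item[(b)] $\Delta u>g$. Then $\Delta(uv)=\Delta u$, $(uv)^+=u^+$ and $(uv)^-=u^-v$. The pair $u^->v$ is again right-tight, with the same $g$.
\end{itemize}
Let $k(u,v)=0$ in case (a), and $k(u,v)=k(u^-,v)+1$ in case (b).

The coloring has two further ingredients. The first is the operation on $\{0,1,2,3\}$ given by the Latin square
\[
\begin{array}{c|cccc}
\circ&0&1&2&3\\\hline
0&3&0&1&2\\
1&1&2&3&0\\
2&2&1&0&3\\
3&0&3&2&1
\end{array}
\]
It is cancellative on both sides, and inspection of the table shows that
\begin{equation}\label{Units}
p\circ q=p\implies q\in\{0,1\},\qquad q\circ p=p\implies q\in\{2,3\}.
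\end{equation}

The second is the coloring of pairs by their leading difference, as in \cite{CD18}. Write each $d<\alpha^r$ in base $\alpha$, as $d=\alpha^{r-1}\cdot\pi_{r-1}(d)+\cdots+\pi_0(d)$ with digits $\pi_j(d)<\alpha$. Let $e_0,\ldots,e_{r-1}$ be the standard basis of $\mathbb F_2^r$. For $d>d'\geq0$, put $b(d,d')=e_j$, where $j$ is largest with $\pi_j(d)\neq\pi_j(d')$. Put $b(d,-1)=0$.

We define four functions on words by recursion. They all vanish on singletons, and for $|u|\geq2$,
\begin{align*}
z(u)&=z(u^+)\circ z(u^-),& B_0(u)&=B_0(u^+)+B_1(u^-),\\
\ell(u)&=\ell(u^-)+1,& B_1(u)&=B_1(u^+)+B_0(u^-)+b(\Delta u,\Delta u^-).
\end{align*}
Our finite coloring is
\[\chi(u)=\big(z(u),\ \ell(u)\bmod2,\ B_0(u)\big).\]

\begin{lemma}\label{Tight}
Suppose $u>v$ and $\chi(u)=\chi(v)=\chi(uv)=(q,p,B)$.
\begin{enumerate}
\item If the pair is left-tight, then $q\in\{2,3\}$.
\item If the pair is right-tight, then $q\in\{0,1\}$ and $b(g(u,v),\Delta v)=B$.
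\end{enumerate}
\end{lemma}
\begin{proof}
For right-tight pairs, we show by induction on $k(u,v)$ that $z(uv)=z(u)$ implies $z(v)\in\{0,1\}$. In case (a), $z(u)\circ z(v)=z(u)$, and \eqref{Units} applies. In case (b), cancelling $z(u^+)$ gives $z(u^-v)=z(u^-)$, and IH applies.

For left-tight pairs, we show by induction on $|v|$ that $z(uv)=z(v)$ implies $z(u)\in\{2,3\}$. If $\Delta v<g(u,v)$, then $z(u)\circ z(v)=z(v)$, and \eqref{Units} applies. Otherwise $(uv)^+=uv^+$ and $(uv)^-=v^-$. Cancelling $z(v^-)$ gives $z(uv^+)=z(v^+)$, and the pair $u>v^+$ is left-tight, so IH applies.

It remains to compute $b$. Consider any right-tight pair, and write $g=g(u,v)$ and $k=k(u,v)$. We claim that
\begin{align}
\ell(uv)&=k+1+\ell(v),\label{Length}\\
B_i(uv)&=B_i(u)+B_0(v)+b(g,\Delta v)\quad\text{if $i+k$ is odd}.\label{Defect}
\end{align}
The first identity is immediate from (a) and (b). We prove the second by induction on $k$.
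\begin{itemize}
\item If $k=0$, then $i=1$, and \eqref{Defect} is the definition of $B_1(uv)$.
\item If $k\geq1$ and $i=0$, apply IH to the last term of $B_0(uv)=B_0(u^+)+B_1(u^-v)$.
\item If $k\geq1$ and $i=1$, then $k\geq2$, so $\Delta(u^-v)=\Delta u^-$. Hence
\[B_1(uv)=B_1(u^+)+B_0(u^-v)+b(\Delta u,\Delta u^-),\]
and we apply IH to the middle term.
\end{itemize}

Now let $u$, $v$ and $uv$ have the same color. By \eqref{Length}, $k$ is odd. So \eqref{Defect} with $i=0$ reads $B=B+B+b(g,\Delta v)$, as required.
\end{proof}

\begin{lemma}\label{Small}
If $\mathcal U$ is a color class of $\chi$, then every node $(x_1)$ of $\mathcal B(\mathcal U)$ has rank less than $\alpha$.
\end{lemma}
\begin{proof}
Let $(q,p,B)$ be the color of $\mathcal U$. Consider a node $(x_1,\ldots,x_n)\in\mathcal B(\mathcal U)$ and put $d_i=\Delta x_i$. Recall that $\min x_1$ is a finite subset of $\alpha^r$.

\emph{Case 1: $q\in\{2,3\}$.} By Lemma \ref{Tight}, no pair $x_1>x_l$ is right-tight. So $d_l>g(x_1,x_l)$ for $l\geq2$, and therefore
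\[d_l=\Delta(\min x_1,\min x_l)\in\min x_1 .\]
For $2\leq l<n$ we also have $d_{l+1}>g(x_1,x_{l+1})\geq d_l$. Hence $n\leq|\min x_1|+1$, and $(x_1)$ has finite rank.

\emph{Case 2: $q\in\{0,1\}$.} Now no pair is left-tight, so $d_i>g(x_i,x_l)\geq0$ whenever $i<l$. Put $h_i=\Delta(\min x_i,\min x_{i+1})$, so that $h_i\geq d_{i+1}$. For $i+2\leq l\leq n$ we have $d_{i+1}>g(x_{i+1},x_l)$, and \eqref{Ultra} gives
\[g(x_i,x_l)=\max\{h_i,g(x_{i+1},x_l)\}=h_i.\]
Thus
\[d_1>h_1\geq d_2>h_2\geq\cdots>h_{n-2}\geq d_{n-1}\geq0.\]
In particular, the pair $x_i>x_l$ is right-tight when $i+2\leq l\leq n-1$. By Lemma \ref{Tight},
\begin{equation}\label{Constant}
b(h_i,d_l)=B\qquad(i+2\leq l\leq n-1).
\end{equation}

If $B$ is not a basis vector, \eqref{Constant} forces $n\leq3$, and we are done. So let $B=e_j$. Let $\eta<\alpha$ be an upper bound for $\pi_j$ on the finite set $\min x_1$, which contains $h_1$. Taking $i=1$ in \eqref{Constant}, we see that all $d_l$ with $3\leq l\leq n-1$ have the same digits above position $j$, and that $\pi_j(d_l)<\eta$. If $3\leq i\leq n-3$, then by \eqref{Constant} the ordinal $h_i$ has these digits too, and
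\[\pi_j(d_i)\geq\pi_j(h_i)>\pi_j(d_{i+2}).\]

For a node $s=(x_1,\ldots,x_m)$ of positive rank with $m\geq3$, put $\varphi(s)=\pi_j(\Delta x_m)$. Applying the above to a one-term extension of $s$ gives $\varphi(s)<\eta$. Likewise $\varphi(s')<\varphi(s)$ whenever $s'$ has positive rank and extends $s$ by two terms.

It follows by induction on $\varphi(s)$ that $s$ has rank at most $2\cdot\varphi(s)+2$. Indeed, otherwise some two-term extension $s'$ would have rank at least $2\cdot\varphi(s)+1>2\cdot\varphi(s')+2$, contrary to IH. Hence $(x_1)$ has rank at most $2\cdot\eta+2$. This is less than $\alpha$, because $\alpha$ is a limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lower}]
For each $r$, color the $\IP_{2^{\alpha^r}}$-set $Y_{2^{\alpha^r}}$ by $a\mapsto\chi(u(a))$. By Lemmas \ref{Blocks} and \ref{Small}, no class is $\IP_{\omega\cdot\alpha+1}$. Hence
\[H(\omega\cdot\alpha+1)\geq\sup_r2^{\alpha^r}=2^{\alpha^\omega}=2^{\omega\cdot\alpha^\omega}=\omega^{\alpha^\omega}.\qedhere\]
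\end{proof}

\begin{proof}[Proof of Theorem \ref{Regular}]
(1) The upper bounds are $\omega\to\omega$ and Theorem \ref{Squared}. The set $[1,m]$ is $\IP_m$, and an injective coloring of it has no $\IP_2$ class. So $H(2)\geq\omega$.

Next, color $a\in Y_{\omega\cdot m}$ by the set of those $i<m$ for which $u(a)$ meets the interval $[\omega\cdot i,\omega\cdot(i+1))$. Let $A$ be a class, and let $i$ be the largest member of its color. Let $(a,a_1,\ldots,a_n)\in\Sigma(A)$, and let $t$ be the longest node of $C(a)$.

Each $C(a_l)$ contains a node whose last entry is at least $\omega\cdot i$. By Lemma \ref{Free}, these nodes are distinct and lie on one chain with $t$. Each of them is either an initial segment of $t$ or has its last entry in the finite set $[\omega\cdot i,\min u(a))$. So $n$ is bounded in terms of $a$, and $A$ is not $\IP_{\omega+1}$. As $m$ was arbitrary, $H(\omega+1)\geq\omega^2$.

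(2) By (1), it suffices to consider a partition regular $\beta>\omega^2$. For each limit $\alpha$ with $\omega\cdot\alpha<\beta$, Theorem \ref{Lower} gives
\begin{equation}\label{Closure}
\omega^{\alpha^\omega}\leq H(\omega\cdot\alpha+1)\leq H(\beta)\leq\beta.
\end{equation}
Suppose $\beta$ is not an epsilon number. Let $\alpha_0$ be the largest epsilon number below $\beta$, or $\omega$ if there is none. Then $\omega\cdot\alpha_0<\beta$. Put $\alpha_{n+1}=\omega^{\alpha_n^2}$. By \eqref{Closure} and induction,
\[\omega\cdot\alpha_{n+1}=\alpha_{n+1}<\omega^{\alpha_n^\omega}\leq\beta.\]
Since $\alpha_{n+1}>\omega^{\alpha_n}$, the supremum of the $\alpha_n$ is an epsilon number in $(\alpha_0,\beta]$. This is a contradiction.
\end{proof}

\section{Further Developments}\label{Further}

We have not determined $H(\alpha)$ in general. The natural question is whether Theorem \ref{Main} is optimal.

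\begin{question}
Is $H(\omega^{3+\gamma})=\eps_\gamma$ for every $\gamma$?
\end{question}

A positive answer would show that the partition regular ordinals are exactly $1$, $\omega$, $\omega^2$ and the solutions of $\eps_\gamma=\gamma$. By Theorem \ref{Regular}, the first ordinal whose status we leave undecided is $\eps_0$. It would fail to be partition regular if the following had a positive answer.

\begin{question}
Is $H(\omega^2+1)=\eps_0$?
\end{question}

For Ramsey's Theorem, repeated stepping-up gives towers of every finite height. We were unable to repeat the construction of Section \ref{LowerSection}. The difficulty is that a word may end with arbitrarily small values of $\Delta$. These are harmless in Lemma \ref{Tight}, but at the next level they interfere with the contribution of the earlier words.

\end{document}
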